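\documentclass[10pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\g{\ensuremath{\mathfrak{g}}}
\def\B{\mathbf{B}}
\def\cL{\mathcal{L}}
\def\cS{\mathcal{S}}
\def\cC{\mathcal{C}}
\def\ke{{\tilde e}}
\def\kf{{\tilde f}}
\def\dv{\operatorname{\underline{dim}}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\inc}{in}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\wt}{wt}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exa}[theo]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Crystal Graphs and Filtrations of Injective Modules}
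\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Savage matched the irreducible components of Lagrangian Nakajima quiver
varieties of finite and affine types $A$ and $D$ with Young tableaux,
pyramids and walls, compatibly with the crystal structures. We give
short proofs of all four isomorphisms. Type $A$ reduces to the rank of a
generic triangular matrix. In type $D$, a single statement replaces the
case analysis: the kernel of a suitable map of injective modules splits
a tensor factor off the crystal. We also show that the sets originally
attached to tableaux and walls in type $D$ can be reducible, and we
identify the component that must be kept.
\end{abstract}

\maketitle

\section*{Introduction}

In \cite{Sav}, Savage compared the crystal structure on the components of
Nakajima's quiver varieties, due to Kashiwara and Saito \cite{KS97,Sai02},
with combinatorial models of the same crystals. He attached a quiver
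representation, called a string, to each entry of a tableau and to each
column of a wall, and described the components by gluing strings. His
crystal isomorphisms are Theorems 6.4, 7.6, 8.4 and 9.5 of \cite{Sav}
(we always refer to the arXiv version). They cover all highest weights in
types $A_n$, $D_n$ and $A_n^{(1)}$, and level one in type $D_n^{(1)}$. In
type $A$ the proofs rest on the enumeration of components in \cite{FS03}
and on normal forms for generic points. In type $D_n$ they rest on a
catalogue of maps between strings and a long case analysis. In type
$D_n^{(1)}$ the details of the final proof are omitted.

The present paper proves these four results without constructing any map
between strings. In type $A$, the enumeration and the crystal action are
both read off from generic triangular matrices. In type $D$, we view a
point of the quiver variety as a submodule $M$ of an injective module
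$Q_\lambda$ and consider exact sequences
\[
0\to E\to Q_\lambda\xrightarrow{\ \phi\ }Q_{\lambda'} .
\]
A dimension count shows that $\phi(M)$ and $M\cap E$ are generic when $M$
is. The tensor product rule is then the formula for the dimension in which
a generic subspace meets a fixed one. Repeating this step cuts $M$ into
strings and produces the tableau or the wall.

Two corrections to \cite{Sav} are needed. In type $D$, the set $X_T$
defined there allows every gluing of the strings of $T$ in the reading
order. This set can be reducible, for tableaux and for walls, so
Theorems 7.6 and 9.5 are false as printed. We prove them, for the same
highest weights and the same strings, for an explicit component $Z_T$ of
$X_T$. It equals $X_T$ whenever $X_T$ is irreducible. In type $A_n^{(1)}$,
the rule for ordering stacks of equal height has to be reversed
(Remark~\ref{rem:tie}).

We use no result of \cite{Sav} or \cite{FS03}. Besides the standard facts
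on quiver varieties recalled below, we use Saito's theorem and the
theorems of Kashiwara--Nakashima and Kang that tableaux and reduced walls
form connected crystals. All three are also assumed in \cite{Sav}.

Several of our ideas have earlier sources. When $\phi$ is the projection
to a direct summand, our splitting theorem is in substance a special case
of the tensor product theorem of Nakajima and Malkin \cite{N01,M03}, and we
reprove that case. Dranowski, Elek, Kamnitzer and Morton-Ferguson
\cite{DEKM} used their theorem to label components by the subquotients of
a generic submodule, for multiples of a minuscule weight. This is the
closest earlier argument that we know. Kang and Park \cite{KP} and Park
\cite{Park} interpreted the perfect crystal isomorphism through kernels in
type $A_n^{(1)}$, starting from Savage's theorem. The map
$M\mapsto(\phi(M),M\cap E)$ and its affine fibers are familiar from
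\cite{CC06}. Generic commuting operators and the bracketing rule on
multisegments appear in \cite{MW86,L91,LTV}. For other links between this
geometry and combinatorics, see \cite{SamT} on torus actions in affine
type $A$, and \cite{GNS} on cells indexed by Young walls in equivariant
Hilbert schemes.

Sections~\ref{sec:qv} and \ref{sec:crystal} recall quiver varieties and
their crystals. Section~\ref{sec:A} treats types $A_n^{(1)}$ and $A_n$.
The splitting theorem is proved in Section~\ref{sec:split}, and is applied
to Young walls in Section~\ref{sec:walls} and to tableaux of type $D_n$ in
Section~\ref{sec:D}. Section~\ref{sec:compare} compares our components
with the sets defined in \cite{Sav} and gives the counterexamples.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Quiver varieties}
\label{sec:qv}

Let \g\ be of finite or affine type $A$ or $D$. Write $I$ for the vertices
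of its Dynkin graph and $H$ for the oriented edges. Fix an orientation
$\Omega\subset H$, and let $\sgn(h)$ be $1$ on $\Omega$ and $-1$
elsewhere. A \emph{module} is a module over the preprojective algebra:
an $I$-graded complex vector space $M$, possibly of infinite dimension,
with maps $x_h:M_{\out(h)}\to M_{\inc(h)}$ such that
$\sum_{\inc(h)=i}\sgn(h)x_hx_{\bar h}=0$ for all $i$. Let $S_i$ be the
one-dimensional module at $i$, and $\soc_iM$ the sum of the copies of
$S_i$ in $M$. We put $\dv M=\sum_i(\dim M_i)\alpha_i$ and
$\hom=\dim\Hom$.

Weights are regarded as linear forms on the root lattice, with
$(\alpha_i,\omega_j)=\delta_{ij}$. Ignoring the null root in this way is
harmless, since our bijections match $\dv M$ with the number of blocks of
each color.

Let $V$ be a graded space of dimension $v$, and let
$\lambda=\sum_iw_i\omega_i$ be dominant. Lusztig's variety $\Lambda_V$ of
nilpotent module structures on $V$ is closed, and of pure half dimension,
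in the space of all tuples $(x_h)$ \cite{L91}. Nakajima's variety
$\cL(v,\lambda)$ classifies points of $\Lambda_V$ together with a graded
map $V\to\bigoplus_i\C^{w_i}$ that is injective on the socle \cite{N94}.
Its components correspond to those components of $\Lambda_V$ on which,
generically, $\dim\soc_i\le w_i$ for all $i$. They all have dimension
\[
d(v,\lambda)=(v,\lambda)-\tfrac12(v,v).
\]

Let $Q_\lambda$ be the injective hull of $\bigoplus_iS_i^{w_i}$. It is
locally nilpotent, and $\cL(v,\lambda)$ is isomorphic to the projective
variety $\Gr_v(Q_\lambda)$ of its submodules of dimension $v$, each point
going to a copy of its underlying module \cite{ST11}. We identify the two
varieties. By injectivity, for $M$ finite-dimensional and nilpotent,
\begin{equation}\label{eq:homQ}
\hom(M,Q_\lambda)=(\dv M,\lambda).
\end{equation}

We need the following form of Crawley-Boevey's formula
\cite[Lemma 1]{CB00}.

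\begin{lem}\label{lem:hom}
Let $K\subset Q$ be modules. Suppose that, for all $i$, we have
$\Ext^1(S_i,Q)=0$ and the numbers
\[
\hom(S_i,Q),\qquad \varphi_i(K):=\hom(S_i,Q/K),\qquad
\varepsilon_i(K):=\hom(K,S_i)
\]
are finite. Put $\wt K=\sum_i(\varphi_i(K)-\varepsilon_i(K))\omega_i$.
Then $\dim\Ext^1(S_i,Q/K)\le\varepsilon_i(K)$, and every
finite-dimensional nilpotent module $M$ satisfies
\begin{equation}\label{eq:hom}
\hom(M,Q/K)=(\dv M,\wt K)+\hom(K,M).
\end{equation}
If $Q=Q_\lambda$ and $K$ is finite-dimensional, then
$\wt K=\lambda-\dv K$.
\end{lem}

\begin{proof}
For a module $N$, consider the complex
\begin{equation}\label{eq:complex}
\bigoplus_i\Hom_\C(M_i,N_i)\to
\bigoplus_h\Hom_\C(M_{\out(h)},N_{\inc(h)})\to
\bigoplus_i\Hom_\C(M_i,N_i)
\end{equation}
with maps $f\mapsto(x_hf-fx_h)_h$ and
$g\mapsto\bigl(\sum_{\inc(h)=i}\sgn(h)(x_hg_{\bar h}+g_hx_{\bar h})\bigr)_i$.
It is exact in $M$ and in $N$. Its cohomology is $H^0=\Hom(M,N)$,
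$H^1=\Ext^1(M,N)$, and a space $H^2$ whose dual is $\Hom(N,M)$ under the
trace pairing. By induction on $\dim M$, we have $\Ext^1(M,Q)=0$. The long
exact sequence therefore gives an injection
$\Ext^1(M,Q/K)\to H^2(M,K)$ and an exact sequence
\[
0\to\Hom(M,K)\to\Hom(M,Q)\to\Hom(M,Q/K)\to\Ext^1(M,K)\to0 .
\]
These spaces are finite-dimensional for simple $M$, hence for all $M$. So
\[
\hom(M,Q/K)-\hom(K,M)=\hom(M,Q)-\chi(M,K),
\]
where $\chi$ is the Euler characteristic of \eqref{eq:complex}. The right
side is additive in $M$, which proves \eqref{eq:hom}. If $K$ is
finite-dimensional, then $\chi(M,K)=(\dv M,\dv K)$, and the last claim
follows from \eqref{eq:homQ}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The crystal of components}
\label{sec:crystal}

Let $B(\lambda)$ be the set of irreducible components of
$\bigsqcup_v\Gr_v(Q_\lambda)$. We call a point that depends on a parameter
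in an irreducible variety \emph{generic in $X$} if the resulting map to
$X$ is dominant. For $X\in B(\lambda)$, let $\wt X$, $\varepsilon_i(X)$
and $\varphi_i(X)$ be the generic values on $X$ of the functions in
Lemma~\ref{lem:hom}.

The operators are defined as follows \cite{KS97,Sai02}. Suppose that
$\varepsilon_i(X_0)=0$ and $0\le c\le\varphi_i(X_0)$. Consider pairs
$(M_0,L)$, where $M_0\in X_0$ has $\varepsilon_i(M_0)=0$ and $L$ is a
$c$-dimensional subspace of $\soc_i(Q_\lambda/M_0)$. They form a Grassmann
bundle. The preimages $M\subset Q_\lambda$ of the spaces $L$ fill a dense
open subset of a component $X_c$, and $M_0$ is the common kernel of all
maps $M\to S_i$. For fixed $i$, every component arises exactly once. The
sequences $X_0,X_1,\dots$ are the \emph{$i$-strings}, along which $\kf_i$
moves forward and $\ke_i$ moves back.

\begin{prop}[\cite{Sai02}]\label{prop:saito}
The crystal $B(\lambda)$ is that of the irreducible integrable module of
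highest weight $\lambda$. In particular, it is generated under the
$\kf_i$ by the component $u_\lambda=\{0\}$.
\end{prop}

\begin{lem}\label{lem:ops}
\begin{enumerate}
\item If $M$ is generic in $X$ and $\varepsilon_i(X)>0$, then the kernel
of a generic map $M\to S_i$ is generic in $\ke_iX$.
\item If $M_1\subset M_2$ are generic in components $X_1$ and $X_2$, and
$M_2/M_1\cong S_i^c$, then $X_2=\kf_i^cX_1$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), a generic hyperplane in a generic subspace is a generic subspace.
In (2), the modules $M_1$ and $M_2$ have the same submodule $M_0$, so
$X_1$ and $X_2$ lie on the same $i$-string.
\end{proof}

Our convention for tensor products is that of \cite{HK,Sav}. Each factor
$b$ contributes $\varepsilon_i(b)$ signs $-$ followed by $\varphi_i(b)$
signs $+$, and adjacent pairs $(+,-)$ are cancelled repeatedly. Then
$\ke_i$ acts at the last unmatched $-$ and $\kf_i$ at the first unmatched
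$+$. A \emph{strict embedding} is an injection that preserves $\wt$,
$\varepsilon_i$ and $\varphi_i$, and commutes with all $\ke_i$ and
$\kf_i$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The crystal isomorphism: Types $A_n^{(1)}$ and $A_n$}
\label{sec:A}

\subsection{Enumeration of components}

Let $I=\Z/(n+1)$. A module is a graded space $V$ with commuting operators
$x$ of degree $-1$ (the edges in $\Omega$) and $y$ of degree $1$. A
nilpotent $x$ decomposes $V$ into Jordan chains, called \emph{stacks}. A
stack of height $l$ has basis vectors, or blocks, of colors
$p,p+1,\dots,p+l-1$ from bottom to top. We record the orbit of $x$ by
partitions $\pi=(\pi^p)_{p\in I}$, where $\pi^p$ lists the heights of the
stacks with bottom color $p$. The conormal bundle $\cC_\pi$ of the orbit
is the set of commuting pairs $(x,y)$ with $x$ of type $\pi$.

Let $0\le\gamma_1\le\dots\le\gamma_\ell\le n$ list each color $p$ exactly
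$w_p$ times. The ground state pyramid has slots $(r,s)$, with
$1\le r\le\ell$ and $s\le\gamma_r$, of color $s$ modulo $n+1$. Here $r$
increases to the south and $s$ decreases to the east. A \emph{proper Young
pyramid} $P$ has on each slot a stack of that bottom color and of height
$h(r,s)\ge0$, almost always zero, with
\[
h(r,s)\ge h(r,s-1),\qquad h(r,s)\ge h(r+1,s),\qquad
h(\ell,s+n+1)\ge h(1,s)
\]
whenever the slots exist. It is \emph{$n$-reduced} if, for each $l\ge1$,
some color is missing from the tops of the stacks of height $l$.

Order the slots of color $p$ from west to east, and from north to south
within a column. The last two inequalities say that their heights form a
partition $\pi^p$. The first $w_p$ of these slots begin rows, and the
western neighbors of the others are the slots of color $p+1$, in order.
So proper pyramids are the same as tuples of partitions with
\begin{equation}\label{eq:pyr}
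\pi^p_{j+w_p}\le\pi^{p+1}_j\qquad(p\in I,\ j\ge1).
\end{equation}
As in \cite{Sav}, let $X_P$ be the part of $\cL(v,\lambda)$ lying over
the closure of $\cC_\pi$.

Fix $x$. An operator $y$ commuting with $x$ is determined by its values on
the tops of the stacks. The top of a stack of height $l$ can go to any
vector of the right degree killed by $x^l$. This gives the first of the
following descriptions, and duality gives the second.
\begin{itemize}
\item[(T)] On $V/xV$, in the basis of tops, $y$ is an arbitrary matrix of
degree $1$ in which each stack maps only to stacks that are no taller.
\item[(B)] On $\ker x$, in the basis of bottoms, $y$ is an arbitrary
matrix of degree $1$ in which each stack maps only to stacks that are no
shorter.
\end{itemize}
Recall that the rank of a generic matrix with prescribed zeros is the size
of a largest matching of columns with rows through free entries.

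\begin{prop}\label{prop:enum}
The map $P\mapsto X_P$ is a bijection from the $n$-reduced proper pyramids
to $B(\lambda)$.
\end{prop}

\begin{proof}
The sets $\cC_\pi$ are disjoint, locally closed, irreducible and of
dimension $\dim\Lambda_V$, and finitely many of them cover $\Lambda_V$.
So the components of $\Lambda_V$ are the closures of those $\cC_\pi$ on
which $y$ is always nilpotent. Nilpotency can be tested on $V/xV$. By (T),
the matrix there is block triangular, and its diagonal block for height
$l$ is an arbitrary map of degree $1$ on the tops of that height. All
these maps are nilpotent exactly when a color is missing. Thus we recover
Lusztig's aperiodicity condition \cite{L91}, which says that $\pi$ is
$n$-reduced.

Now $\soc_pV$ is the kernel of $y$ on $(\ker x)_p$. By (B), its generic
dimension is at most $w_p$ exactly when all but $w_p$ parts of $\pi^p$ can
be matched with distinct parts of $\pi^{p+1}$ that are at least as large.
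This is \eqref{eq:pyr}.
\end{proof}

\subsection{Young pyramids}

Give a stack, possibly empty, the sign $+$ if a block of color $i$ can be
added to it so that its own row stays weakly decreasing. Give it the sign
$-$ if such a block can be removed under the same condition. Order the
signs by decreasing height. At equal height put $+$ before $-$, and list
equal signs in the order of their slots. The cancellation rule of
Section~\ref{sec:crystal} then defines $\ke_i$ and $\kf_i$, and the
unmatched signs are counted by $\varepsilon_i$ and $\varphi_i$. The weight
of $P$ is $\lambda-\dv V$.

\begin{theo}\label{thm:Ahat}
The map $P\mapsto X_P$ is an isomorphism of crystals.
\end{theo}

\begin{proof}
First give the sign $+$ to \emph{every} nonempty stack with top color
$i-1$, and $-$ to every one with top color $i$. The new signs come in
pairs $(+,-)$, formed by neighbors of equal height in one row. The signs
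lost are the $+$'s of empty stacks, which came last. So the number of
unmatched $-$'s at each height is unchanged.

Let $V$ be generic in $X_P$. A map $\xi:V\to S_i$ is a linear form on
$(V/xV)_i$ that kills the image of $y$. By (T), the free entries of $y$
join each $+$ to all later $-$'s. Cancellation gives a largest such
matching in every initial segment of the signs. Hence the maps $\xi$ that
vanish on all stacks shorter than $l$ form a space whose dimension is the
number of unmatched $-$'s of height at least $l$. In particular,
$\varepsilon_i(X_P)=\varepsilon_i(P)$.

Suppose that this number is positive, and let $l$ be the height of the
last unmatched $-$. Then the shortest stack on which a generic $\xi$ is
nonzero has height $l$. Subtracting multiples of its top from the other
tops gives a Jordan basis on which $\xi$ is nonzero only at that top. So
the type of $\ker\xi$ is obtained by decreasing the last part equal to $l$
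in $\pi^{i-l+1}$. By Lemma~\ref{lem:ops} and
Proposition~\ref{prop:enum}, this type is an $n$-reduced proper pyramid
$P'$, and $\ke_iX_P=X_{P'}$. Since $P'$ is a pyramid, the shortened stack
carried a $-$ in the original rule. It was the last $-$ of height $l$, and
so the last unmatched one. Thus $P'=\ke_iP$.

Passing from $P$ to $P'$ turns the last $-$ of height $l$ into the first
$+$ of height $l-1$, and changes no other sign. The new sign is therefore
the first unmatched $+$, and $\kf_iP'=P$. Finally, the number of $+$'s
minus the number of $-$'s is $(\alpha_i,\wt P)$, by the usual count of
addable and removable boxes in each row. So
$\varphi_i(P)=\varphi_i(X_P)$. If this is zero, $\kf_i$ kills both.
Otherwise $\kf_iX_P=X_R$ for some $R$ with $\ke_iR=P$, and we have just
seen that then $R=\kf_iP$.
\end{proof}

\begin{rem}\label{rem:tie}
In \cite[\S8]{Sav}, $-$ is placed before $+$ at equal height. That order
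does not define a crystal. Take $n\ge2$ and $\lambda=\omega_0+\omega_1$,
and let $P$ have two stacks of height one, of colors $0$ and $1$. With the
printed order, $\kf_1\ke_1P$ is a single stack of height two.
\end{rem}

\subsection{Young tableaux}

Let $\g=\mathfrak{sl}_{n+1}$. For a semistandard tableau $T$ of shape
$\lambda$, an entry $m$ in row $p$ gives the stack with colors
$p,\dots,m-1$. As in \cite{Sav}, let $X_T$ come from the conormal bundle
of the sum of these stacks. Tableaux carry the crystal structure of the
Far-Eastern reading, which goes down the columns from right to left.

\begin{theo}\label{thm:A}
The map $T\mapsto X_T$ is an isomorphism of crystals from the semistandard
tableaux of shape $\lambda$, with entries at most $n+1$, to $B(\lambda)$.
\end{theo}

\begin{proof}
The varieties of type $A_n$ are those of type $A_n^{(1)}$ with
$v_0=w_0=0$. Pyramids with no block of color $0$ are automatically
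$n$-reduced. By \eqref{eq:pyr}, their partition $\pi^p$ has at most
$w_p+\dots+w_n$ parts. Write $p+\pi^p_j$ in the $j$th box from the right
of row $p$. Then \eqref{eq:pyr} becomes column strictness, so these
pyramids are the tableaux. The rows of the pyramid are the columns of the
tableau.

The signs of the pyramid are those of the entries $i$ and $i+1$ that
remain after cancelling the pairs lying in one column. Each remaining
entry is at the foot of a column of the diagram of entries at most $i+1$.
So the Far-Eastern reading meets these entries row by row from the top,
and meets $i+1$ before $i$ in each row. An entry $i$ in row $p$ and an
entry $i+1$ in row $p+1$ both have height $i-p$. Hence the two orders of
the signs agree, and Theorem~\ref{thm:Ahat} applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Splitting off a tensor factor}
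\label{sec:split}

\subsection{Strings}

From now on \g\ has type $D_n$ or $D_n^{(1)}$, with $n\ge4$. All the
strings of \cite{Sav} are subquotients of one module $U$. It has a basis
of colored \emph{blocks} arranged in layers. From the bottom, the colors
of the layers are
\begin{align*}
D_n:&\quad 1,\,2,\dots,n-2,\,\{n-1,n\},\,n-2,\dots,2,\,1,\\
D_n^{(1)}:&\quad \dots,\{0,1\},\,2,\dots,n-2,\,\{n-1,n\},\,
n-2,\dots,2,\,\{0,1\},\dots,
\end{align*}
the second sequence being periodic in both directions. Each block maps to
each block of the layer beneath it with coefficient $\pm1$, and all other
coefficients are zero. The signs are chosen so that the two paths through
each double layer cancel in the relations. This determines $U$ up to
rescaling the blocks.

Let $\B$ be the set of submodules spanned by blocks, excluding $0$ and $U$
in the affine case. Each $K\in\B$ consists of all layers below some level,
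and possibly one block of the next double layer. The maximal blocks of $K$
span its top, and the minimal blocks outside $K$ span the socle of $U/K$.
All these blocks have different colors. Let $\kf_i$ add a block of color
$i$, and let $\ke_i$ remove one. With the functions of
Lemma~\ref{lem:hom}, the set $\B$ becomes the crystal of the vector
representation in finite type, and its affinization in affine type.

Since these socles are multiplicity free, the finite-dimensional
submodules of $U/G$, for $G\in\B$, are the $K/G$ with $G\subset K\in\B$.
They have distinct dimension vectors. A block of color $i$ can be added to
$K$ only when $(\alpha_i,\wt K)=1$, so induction on $\dim K/G$ gives
\begin{equation}\label{eq:dzero}
d(\dv K/G,\wt G)=0 .
\end{equation}

\begin{lem}\label{lem:seq}
We have $\Ext^1(S_i,U)=0$ for all $i$. If $G\in\B$, and both $\lambda$ and
$\lambda'=\lambda-\wt G$ are dominant, then there is an exact sequence
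$0\to U/G\to Q_\lambda\to Q_{\lambda'}$.
\end{lem}

\begin{proof}
The complex \eqref{eq:complex} for $(S_i,U)$ is
$U_i\to\bigoplus_{j\text{ adjacent to }i}U_j\to U_i$, and it splits by
layers. A single layer of color adjacent to $i$ has the color $i$ in
exactly one neighboring layer. It contributes $\C\to\C\to0$ or
$0\to\C\to\C$. A double layer of adjacent colors contributes
$\C\to\C^2\to\C$. All maps between nonzero terms are nonzero, so the
complex is exact in the middle.

The module $E=U/G$ is locally nilpotent. The number
$\dim\soc_iE=\varphi_i(G)$ is either $0$ or $(\alpha_i,\wt G)$, so it is
at most $w_i$. Hence $E$ embeds in $Q_\lambda$. By Lemma~\ref{lem:hom},
\[
\hom(S_i,Q_\lambda/E)=w_i-\hom(S_i,E)+\dim\Ext^1(S_i,E)
\le w_i-\varphi_i(G)+\varepsilon_i(G)=(\alpha_i,\lambda').
\]
So $Q_\lambda/E$ embeds in $Q_{\lambda'}$.
\end{proof}

\subsection{The splitting theorem}

We consider exact sequences
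\[
0\to E\to Q_\lambda\xrightarrow{\ \phi\ }Q_{\lambda'},\qquad
\mu:=\lambda-\lambda',
\]
of the following three kinds. The last two are supplied by
Lemma~\ref{lem:seq}.
\begin{itemize}
\item[(a)] The weight $\mu$ is dominant, $E=Q_\mu$, and $\phi$ is the
projection from $Q_{\lambda'}\oplus Q_\mu$.
\item[(b)] The type is $D_n$, and $E=U/G$ with $\wt G=\mu$ and
$(\dv G,\lambda)=0$.
\item[(c)] The type is $D_n^{(1)}$, and $E=U/G$, where $G$ contains the
block $k'$ but not the block $k$ of a double layer with colors
$\{k,k'\}$. Here $\lambda=\omega_k$ and $\lambda'=\omega_{k'}$.
\end{itemize}
Put $B_E=B(\mu)$ in case (a). In the other cases put $B_E=\B$, and
identify the point $K/G$ of $\Gr(E)$ with $K\in\B$. In every case the
components of $\Gr_{v''}(E)$ are elements of $B_E$ of weight $\mu-v''$.
They have dimension $d(v'',\mu)$, by \eqref{eq:dzero} in cases (b) and
(c).

\begin{lem}\label{lem:path}
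In case (c), $E$ is the largest submodule of $Q_\lambda$ killed by the
path $\rho$ of length two from $k'$ to $k$.
\end{lem}

\begin{proof}
The path $\rho$ kills $U$. Let $C\subset Q_\lambda$ be a copy of the
three-dimensional uniserial module on which $\rho\ne0$. Then $(C+E)/E$ is
a nonzero quotient of $C$ that embeds in $Q_{\omega_{k'}}$. So it is
$S_{k'}$, the socle of $Q_\lambda/E$. Every submodule strictly containing
$E$ therefore contains $C$.
\end{proof}

For a finite-dimensional submodule $M\subset Q_\lambda$, put
$M'=\phi(M)$ and $M''=M\cap E$. Let $v$, $v'$ and $v''$ be the dimension
vectors of $M$, $M'$ and $M''$, and put
\[
r=d(v,\lambda)-d(v',\lambda')-d(v'',\mu)=(v',\mu-v'')+(v'',\lambda').
\]

\begin{lem}\label{lem:bound}
For every such $M$, we have $\hom(M',E/M'')\le r$.
\end{lem}

\begin{proof}
In case (a), \eqref{eq:hom} gives
$\hom(M',E/M'')=(v',\mu-v'')+\hom(M'',M')$. The last term is at most
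$\hom(M'',Q_{\lambda'})=(v'',\lambda')$.

In the other cases write $M''=K/G$. We claim that every map $g:K\to M$
kills $G$. In case (b), this holds because $\hom(G,Q_\lambda)=0$ by
\eqref{eq:homQ}. In case (c), the kernel $K_0$ of $g$ contains all low
layers because $M$ is nilpotent, so $K_0\in\B$. Lemma~\ref{lem:path} gives
$g(K)\subset M''$, and hence $\dim K/K_0\le\dim K/G$. If
$G\not\subset K_0$, this forces $K_0$ to be $G$ with its top block $k'$
exchanged for the block $k$. But then $S_{k'}$ embeds in $K/K_0$, and so
in $Q_{\omega_k}$, which is impossible.

The claim gives $\hom(K,M)\le\hom(M'',Q_\lambda)=(v'',\lambda)$. As $M'$
is a quotient of $M$, equations \eqref{eq:hom} and \eqref{eq:dzero} give
\[
\hom(M',U/K)\le\hom(M,U/K)\le(v,\mu-v'')+(v'',\lambda)
=r+2d(v'',\mu)=r .\qedhere
\]
\end{proof}

\begin{prop}\label{prop:generic}
For each $X\in B(\lambda)$ there are components $X'$ of
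$\Gr(Q_{\lambda'})$ and $X''$ of $\Gr(E)$ such that
\[
X^\circ=\{M\subset Q_\lambda\mid M'\in X',\ M''\in X''\}
\]
is a dense open subset of $X$, and the map $M\mapsto(M',M'')$ from
$X^\circ$ to $X'\times X''$ is dominant.
\end{prop}

\begin{proof}
Let $v'$ and $v''$ take their generic values on $X$. Let $\Gamma$ be the
locally closed set of all $M\subset Q_\lambda$ with these values, and let
\[
q:\Gamma\to\Gr_{v'}(Q_{\lambda'})\times\Gr_{v''}(E),\qquad
q(M)=(M',M'').
\]
A point of the fiber over $(N',N'')$ is the same as a homomorphism
$\sigma:N'\to Q_\lambda/N''$ such that $\phi\sigma$ is the inclusion. Here
we may replace $Q_\lambda$ by the finite-dimensional submodule killed by
all paths of length $\sum_iv_i$. Locally on the base, the fiber is thus
the solution set of a finite inhomogeneous linear system with regular
coefficients. The homogeneous system has solution space
$\Hom(N',E/N'')$.

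By Lemma~\ref{lem:bound}, nonempty fibers have dimension at most $r$. The
base has pure dimension $\dim X-r$. Hence $X\cap\Gamma$ dominates a
component $X'\times X''$ of the base, and its nonempty fibers have
dimension exactly $r$. By semicontinuity, $r$ is the minimum of
$\hom(N',E/N'')$ on $X'\times X''$, and it is attained on a dense open set
$O$. By Lemma~\ref{lem:bound} again, the fibers over the rest of
$X'\times X''$ are empty.

Over $O$ the system has constant rank, so solvability is a closed
condition. It holds on a dense subset, hence everywhere on $O$. The
solutions therefore form a bundle of affine spaces over $O$, and
$X^\circ=q^{-1}(O)$ is irreducible. It contains $X\cap\Gamma$, which is
dense and open in the component $X$. So $X^\circ=X\cap\Gamma$.
\end{proof}

\begin{theo}\label{thm:split}
The map $X\mapsto X'\otimes X''$ is a strict embedding
$B(\lambda)\to B(\lambda')\otimes B_E$.
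\end{theo}

\begin{proof}
The map preserves weights. It is injective because $X$ is the closure of
$X^\circ$. It remains to show that each $i$-string $X_0,X_1,\dots$ goes to
a full $i$-string, in order.

Let $M_0$ be generic in $X_0$. Then $M_0'$ and $M_0''$ are generic in
$X_0'$ and $X_0''$, by Proposition~\ref{prop:generic}. As $M_0'$ is a
quotient of $M_0$, we have $\varepsilon_i(X_0')=0$. Let $s\ge0$ be the
codimension of the subspace
\begin{equation}\label{eq:socles}
\soc_i(E/M_0'')\subset\soc_i(Q_\lambda/M_0).
\end{equation}
By additivity of weights,
\[
s=\varphi_i(X_0)-\varphi_i(X_0'')=\varphi_i(X_0')-\varepsilon_i(X_0'').
\]
So the unmatched signs of $X_0'\otimes X_0''$ are $s$ signs $+$ in the
first factor, followed by $\varphi_i(X_0'')$ signs $+$ in the second. This
element therefore begins an $i$-string of the same length as that of
$X_0$.

A generic $M\in X_c$ is the preimage of a generic $c$-dimensional subspace
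$L$ of $\soc_i(Q_\lambda/M_0)$. The intersection of $L$ with the subspace
\eqref{eq:socles} is $M''/M_0''$, and it has dimension
$c''=\max(0,c-s)$. So $M''/M_0''\cong S_i^{c''}$ and
$M'/M_0'\cong S_i^{c-c''}$. By Proposition~\ref{prop:generic}, $M'$ and
$M''$ are generic in $X_c'$ and $X_c''$. Lemma~\ref{lem:ops}, together
with the definition of $\B$ in cases (b) and (c), gives
\[
X_c'\otimes X_c''=\kf_i^{\,c-c''}X_0'\otimes\kf_i^{\,c''}X_0''
=\kf_i^{\,c}(X_0'\otimes X_0'').\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The crystal isomorphism: Type $D_n^{(1)}$}
\label{sec:walls}

Let $k\in\{0,1,n-1,n\}$, and fix a double layer with colors $\{k,k'\}$.
Let $G_j\in\B$ consist of the lower layers together with the block $k'$ if
$j$ is odd, or the block $k$ if $j$ is even.

A \emph{proper Young wall} on the ground state of weight $\omega_k$ is a
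sequence $Y=(K_j)_{j\ge1}$ in $\B$ such that
\[
G_j\subset K_j,\qquad K_j=G_j\ \text{ for large } j,\qquad
K_j\not\subset K_{j+1}.
\]
The blocks added to the $j$th column from the right form the module
$K_j/G_j$, which is the string attached to that column in \cite{Sav}. In
Kang's pattern \cite{K03}, the two colors of a double layer exchange
places from one column to the next. So the last condition is his
requirement that no block have free space to its right and that no two
full columns have equal height.

A column has the sign $+$ or $-$ if a block of color $i$ can be added or
removed, respectively, leaving a proper wall. Reading the signs from left
to right defines a crystal structure. A wall is \emph{reduced} if no full
period of blocks can be removed from a column leaving a proper wall. By
Kang's theorem \cite{K03,HK}, the reduced walls form the connected
component of the ground state wall $(G_j)$.

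To a finite-dimensional submodule $M\subset Q_{\omega_k}$ we attach a
sequence $Y(M)=(K_j)$. Use the sequences of kind (c) for $G_1,G_2,\dots$
in turn, and put
\[
M^1=M,\qquad K_j/G_j=(M^j)'',\qquad M^{j+1}=(M^j)'.
\]
Since $E$ contains the socle, $M^j=0$ for large $j$. Thus $M$ is filtered
by the strings $K_j/G_j$, with the first at the bottom. By
Lemma~\ref{lem:path} the filtration is intrinsic: we repeatedly divide by
the largest submodule killed by the path from $k'$ to $k$, exchanging $k$
and $k'$ after each step. Put $\cS_Y=\{M\mid Y(M)=Y\}$.

\begin{theo}\label{thm:Dhat}
For every reduced proper Young wall $Y$, the set $\cS_Y$ is a dense open
subset of a component $Z_Y\in B(\omega_k)$. The map $Y\mapsto Z_Y$ is an
isomorphism of crystals onto $B(\omega_k)$.
\end{theo}

\begin{proof}
Applying Theorem~\ref{thm:split} an even number $m$ of times gives a
strict embedding $B(\omega_k)\to B(\omega_k)\otimes\B^{\otimes m}$. For
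large $m$, a given component $X$ goes to
\[
u_{\omega_k}\otimes K_m\otimes\dots\otimes K_1,\qquad K_m=G_m .
\]
Let $Y_X=(K_j)$, with $K_j=G_j$ for $j>m$. By
Proposition~\ref{prop:generic}, applied at each step, $\cS_{Y_X}$ is dense
and open in $X$. The component $u_{\omega_k}$ gives the ground state wall.

We check that the tensor product rule agrees with Kang's rule on proper
walls. The $+$ of $u_{\omega_k}$ cancels the $-$ of $G_m$. Among the other
signs, Kang's rule omits the $+$ of $K_{j+1}$ exactly when
$K_j\subset\kf_iK_{j+1}$. It omits the $-$ of $K_j$ exactly when
$\ke_iK_j\subset K_{j+1}$; this includes any attempt to remove a block of
the ground state. Both conditions say that $K_j$ has exactly one block
outside $K_{j+1}$, and that this block has color $i$. So the omitted signs
form adjacent pairs $(+,-)$, and the rules agree.

By Proposition~\ref{prop:saito} and Kang's theorem, $X\mapsto Y_X$ is
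therefore an isomorphism onto the crystal of reduced walls.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The crystal isomorphism: Type $D_n$}
\label{sec:D}

Write the elements of $\B$ as $U_\beta$, where $\beta$ runs through the
usual labels $1,\dots,n,\bar n,\dots,\bar1$. Thus $U_1=0$,
$U_{\bar1}=U$, $\wt U_a=\epsilon_a$ and $\wt U_{\bar a}=-\epsilon_a$.

The diagram of a dominant weight $\lambda$ consists of full columns and at
most one half column. We list the columns in the order of the Far-Eastern
reading and call their highest weights $\lambda_1,\dots,\lambda_N$. A
filling is an element of a tensor product of copies of $\B$, followed by a
spin crystal if there is a half column. The Kashiwara--Nakashima tableaux
are the fillings in the connected component of the highest weight tableau
\cite{KN94}, \cite[Theorem 8.5.2]{HK}. We attach a filling $T(M)$ to each
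submodule $M\subset Q_\lambda$, first for a single column.

\subsection{Full columns}

The highest weight filling $\mu_1,\dots,\mu_m$ of a full column is
$1,2,\dots,m$ or $1,\dots,n-1,\bar n$. The string attached in \cite{Sav}
to an entry $\beta$ in row $p$ is $U_\beta/U_{\mu_p}$. Let $\nu_p$ be the
weight of the first $p$ entries of the highest weight filling. It is
$\omega_p$ for $p\le n-2$, then $\omega_{n-1}+\omega_n$, and finally
$2\omega_n$ or $2\omega_{n-1}$. In each case
$(\dv U_{\mu_p},\nu_p)=0$. So we have sequences of kind (b),
\[
0\to U/U_{\mu_p}\to Q_{\nu_p}\to Q_{\nu_{p-1}},\qquad
p=m,m-1,\dots,1,
\]
ending with $Q_0=0$. Given $M\subset Q_{\nu_m}$, write
$M''=U_\beta/U_{\mu_m}$, put $\beta$ in the last box, and continue with
$M'$.

\subsection{Half columns}

Let $k$ be $n-1$ or $n$. A half column of highest weight $\omega_k$ is
determined by the set $\{a_1<\dots<a_r\}$ of those $a\le n-1$ for which
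$\bar a$ occurs in it. Its nonzero strings in \cite{Sav} are
$U_{\bar a_j}/G_j$, where $G_1,G_2,\dots$ alternate between $U_n$ and
$U_{\bar n}$ and $\wt G_1=\omega_k-\omega_{k'}$. These sequences of
strings are exactly the proper walls on $\omega_k$ with no added block of
color $0$, and all such walls are reduced. The wall and the half column
have the same $D_n$-weight, since for both the coefficient of $\epsilon_a$,
$a\le n-1$, is $-\frac12$ exactly when $a$ is one of the $a_j$.

The varieties of type $D_n$ for $\omega_k$ are those of type $D_n^{(1)}$
with $v_0=0$, and the weights of a spin crystal are distinct. So
Theorem~\ref{thm:Dhat} shows that the component corresponding to a half
column has the dense open subset $\cS_Y$, where $Y$ is its wall. We let
$T(M)$ be the half column with wall $Y(M)$, when there is one.

\subsection{Arbitrary tableaux}

Write $Q_\lambda=\bigoplus_aQ_{\lambda_a}$. For $M\subset Q_\lambda$, let
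$M_{[a]}$ be the projection to $Q_{\lambda_a}$ of
$M\cap\bigoplus_{b\ge a}Q_{\lambda_b}$. Fill the $a$th column of $T(M)$
with $T(M_{[a]})$. Then $M$ is filtered by the strings of $T(M)$, with
later strings lower. Put $\cS_T=\{M\mid T(M)=T\}$.

\begin{theo}\label{thm:D}
Let $\lambda$ be any dominant weight of type $D_n$. For every
Kashiwara--Nakashima tableau $T$ of shape $\lambda$, the set $\cS_T$ is a
dense open subset of a component $Z_T\in B(\lambda)$. The map
$T\mapsto Z_T$ is an isomorphism of crystals onto $B(\lambda)$.
\end{theo}

\begin{proof}
Apply Theorem~\ref{thm:split} to sequences of kind (a) to separate the
columns, and then to the sequences of kind (b) in each full column. This
gives a strict embedding $X\mapsto T_X$ of $B(\lambda)$ into the crystal
of fillings. At each step, Proposition~\ref{prop:generic} shows that the
full preimage of a dense open subset of $X'\times X''$ is dense and open
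in $X$. Hence $\cS_{T_X}$ is dense and open in $X$. The zero submodule
gives the highest weight tableau, so by Proposition~\ref{prop:saito} the
image is the connected component of that tableau.
\end{proof}

\begin{rem}
An isomorphism between connected highest weight crystals is unique. So
$Z_T$ does not depend on the choice of the exact sequences.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{A comparison with Savage's sets}
\label{sec:compare}

Let $T$ be a tableau of type $D_n$ or a reduced wall of type $D_n^{(1)}$.
In \cite{Sav}, $A_T\subset\Lambda_V$ is the set of module structures whose
diagonal blocks are the strings of $T$, and in which a string maps only
into later strings. For walls, later means further to the right. The set
$X_T$ is the part of $\cL(v,\lambda)$ lying over the closure of the orbits
that meet $A_T$. Let $A_T^\circ$ consist of the points of $A_T$ that are
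isomorphic to a member of $\cS_T$.

\begin{cor}\label{cor:compare}
Savage's construction, applied to $A_T^\circ$ in place of $A_T$, gives
$Z_T$. With this change, Theorems 7.6 and 9.5 of \cite{Sav} hold. For the
original sets we have $Z_T\subset X_T$, with equality whenever $X_T$ is
irreducible.
\end{cor}

\begin{proof}
Every member of $\cS_T$ is filtered by the strings of $T$ in the required
order, so it is isomorphic to a point of $A_T^\circ$. The orbits meeting
$A_T^\circ$ therefore form a dense subset of the component of $\Lambda_V$
that corresponds to $Z_T$. Now use Theorems~\ref{thm:Dhat} and
\ref{thm:D}.
\end{proof}

Some such change is necessary in both types.

\begin{exa}
In type $D_n$, take $\lambda=\omega_1+3\omega_2$ and
\[
T=\begin{matrix}1&2&2&2\\3&3&3\end{matrix}\ .
\]
The nonzero strings, in order, are $S_1,S_1,S_2,S_1,S_2,S_2$. Call their
basis vectors $a_1,a_2,b_1,a_3,b_2,b_3$. The set $A_T$ contains the two
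modules whose nonzero maps are
\[
(a_1\mapsto b_1,\ a_2\mapsto b_2,\ a_3\mapsto b_3)
\qquad\text{and}\qquad
(a_1\mapsto b_2,\ a_2\mapsto b_3,\ b_1\mapsto a_3).
\]
Their socles are $S_2^3$ and $S_1\oplus S_2^2$, so both embed in
$Q_\lambda$ and give points of $X_T$. On an irreducible set containing
both, the map $V_1\to V_2$ would generically be invertible and the map
$V_2\to V_1$ would generically be nonzero. This contradicts the relation
that their product is zero. So $X_T$ is reducible.
\end{exa}

\begin{exa}
In type $D_4^{(1)}$, take $\lambda=\omega_0$. Let $Y_0$ be the wall whose
first three columns from the right have the added blocks
\[
(0,2,\{3,4\},2,0),\qquad(1,2,\{3,4\},2,1),\qquad(0,2),
\]
listed from the bottom. Let $Y$ be obtained by adding a block of color $1$
in the fourth column. Both walls are proper. They are reduced because no
column has added blocks of both colors $0$ and $1$.

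For $i=1$, the signs of $Y_0$ are $(+,-,+)$, in the fourth, second and
first columns. So $\kf_1Y_0$ has its new block in the first column and
differs from $Y$. By Theorem~\ref{thm:Dhat} and Lemma~\ref{lem:ops}, a
generic point of $Z_{\kf_1Y_0}$ has a submodule in $\cS_{Y_0}$ with
quotient $S_1$. It is therefore isomorphic to a point of $A_Y$. So $X_Y$
contains the two distinct components $Z_Y$ and $Z_{\kf_1Y_0}$.
\end{exa}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{thebibliography}{99}

\bibitem{CC06} P.~Caldero and F.~Chapoton. Cluster algebras as Hall
algebras of quiver representations. \emph{Comment. Math. Helv.},
81:595--616, 2006.

\bibitem{CB00} W.~Crawley-Boevey. On the exceptional fibres of Kleinian
singularities. \emph{Amer. J. Math.}, 122:1027--1037, 2000.

\bibitem{DEKM} A.~Dranowski, B.~Elek, J.~Kamnitzer, and
C.~Morton-Ferguson. Heaps, crystals, and preprojective algebra modules.
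arXiv:2202.02490.

\bibitem{FS03} I.~B. Frenkel and A.~Savage. Bases of representations of
type $A$ affine Lie algebras via quiver varieties and statistical
mechanics. \emph{Int. Math. Res. Not.}, (28):1521--1547, 2003.

\bibitem{GNS} \'A.~Gyenge, A.~N\'emethi, and B.~Szendr\H{o}i. Euler
characteristics of Hilbert schemes of points on simple surface
singularities. arXiv:1512.06848.

\bibitem{HK} J.~Hong and S.-J. Kang. \emph{Introduction to quantum groups
and crystal bases}. Graduate Studies in Mathematics 42. Amer. Math. Soc.,
2002.

\bibitem{K03} S.-J. Kang. Crystal bases for quantum affine algebras and
combinatorics of Young walls. \emph{Proc. London Math. Soc. (3)},
86:29--69, 2003.

\bibitem{KP} S.-J. Kang and E.~Park. Quiver varieties and path
realizations arising from adjoint crystals of type $A_n^{(1)}$.
arXiv:1009.2355.

\bibitem{KN94} M.~Kashiwara and T.~Nakashima. Crystal graphs for
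representations of the $q$-analogue of classical Lie algebras.
\emph{J. Algebra}, 165:295--345, 1994.

\bibitem{KS97} M.~Kashiwara and Y.~Saito. Geometric construction of
crystal bases. \emph{Duke Math. J.}, 89:9--36, 1997.

\bibitem{LTV} B.~Leclerc, J.-Y. Thibon, and E.~Vasserot. Zelevinsky's
involution at roots of unity. \emph{J. Reine Angew. Math.}, 513:33--51,
1999.

\bibitem{L91} G.~Lusztig. Quivers, perverse sheaves, and quantized
enveloping algebras. \emph{J. Amer. Math. Soc.}, 4:365--421, 1991.

\bibitem{M03} A.~Malkin. Tensor product varieties and crystals: the $ADE$
case. \emph{Duke Math. J.}, 116:477--524, 2003.

\bibitem{MW86} C.~M{\oe}glin and J.-L. Waldspurger. Sur l'involution de
Zelevinski. \emph{J. Reine Angew. Math.}, 372:136--177, 1986.

\bibitem{N94} H.~Nakajima. Instantons on ALE spaces, quiver varieties, and
Kac-Moody algebras. \emph{Duke Math. J.}, 76:365--416, 1994.

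\bibitem{N01} H.~Nakajima. Quiver varieties and tensor products.
\emph{Invent. Math.}, 146:399--449, 2001.

\bibitem{Park} E.~Park. Quiver varieties and adjoint crystals of level
$\ell$ for type $A_n^{(1)}$. arXiv:1011.5759.

\bibitem{Sai02} Y.~Saito. Crystal bases and quiver varieties.
\emph{Math. Ann.}, 324:675--688, 2002.

\bibitem{SamT} S.~V. Sam and P.~Tingley. Combinatorial realizations of
crystals via torus actions on quiver varieties. arXiv:1205.5847.

\bibitem{Sav} A.~Savage. Geometric and combinatorial realizations of
crystal graphs. arXiv:math/0310314, 2003.

\bibitem{ST11} A.~Savage and P.~Tingley. Quiver grassmannians, quiver
varieties and the preprojective algebra. \emph{Pacific J. Math.},
251:393--429, 2011. Corrected version: arXiv:0909.3746.

\end{thebibliography}

\end{document}
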